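\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The injectivity radius of Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the injectivity radius of the real Stiefel manifolds for all metrics in the one-parameter family that contains the canonical and the Euclidean metric. This settles a conjecture of Absil and Mataigne. For the canonical metric the value is $0.913\ldots\,\pi$, and it is attained precisely along horizontal geodesics of totally geodesic Hopf-Berger spheres. We also estimate the conjugate radius of an arbitrary normal homogeneous space, and deduce the injectivity radius of the complex Stiefel manifolds.
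\end{abstract}
\maketitle

\section{Introduction}

The \emph{injectivity radius} of a compact Riemannian manifold is the largest $r$ such that all geodesics of length $r$ are minimizing. By a lemma of Klingenberg~\cite[Ch.~5]{CE}, it is the smaller of two numbers: half the length of a shortest closed geodesic, and the \emph{conjugate radius}, that is, the least length of a geodesic with conjugate end points. For simply connected compact symmetric spaces it can be read off from the root system~\cite{Cr}. For other homogeneous spaces few exact values are known, the classical example being the Berger spheres~\cite{Sa}. The Jacobi equation of a naturally reductive space has constant coefficients~\cite{Zi}, but one still has to find the worst direction, and comparison with a sphere is usually not sharp.

Stiefel manifolds have received particular attention, because their injectivity radius limits the domain of normal coordinates in optimization and interpolation with orthogonality constraints. Let $V_k(\R^n)$ be the set of real $n\times k$ matrices $Y$ with $Y^\top Y=I_k$. For $\beta>0$ consider the metric
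\begin{equation}\label{eq:metric}
g_\beta(\Delta,\Delta)=\|\Delta\|_F^2+(\beta-1)\|Y^\top\Delta\|_F^2,\qquad \Delta\in T_YV_k(\R^n),
\end{equation}
studied in~\cite{HMS}, where $\|\cdot\|_F$ is the Frobenius norm. Then $g_1$ is the Euclidean metric and $g_{1/2}$ is the canonical, or normal homogeneous, metric.

For the canonical metric the problem goes back to Rentmeesters~\cite{Re}. The sharp curvature bound $5/4$, see~\cite{ZS1}, gives $\inj\geq 2\pi/\sqrt5\approx0.894\,\pi$. Stoye and Zimmermann~\cite{SZ} found a cut point at distance about $0.913\,\pi$. Absil and Mataigne~\cite{AM} obtained an upper bound for every $\beta$, with the same value at $\beta=1/2$, and conjectured from numerical experiments that it is the injectivity radius. This was confirmed for $\beta=1$ in~\cite{ZS2}, and for $\beta\in(0,\frac13]\cup[\frac23,1]$ by Stoye, Mataigne, Absil and Zimmermann~\cite{SMAZ}, who combined curvature bounds with the length of the shortest geodesic loops. To our knowledge the other cases, including the canonical metric, have remained open.

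We can now state our results. Let $\rho_\beta$ be the smallest positive solution of
\begin{equation}\label{eq:rho}
\beta\sin\rho+(1-\beta)\rho\cos\rho=0 .
\end{equation}
Note that $\rho_\beta\in(\pi/2,\pi)$ if $\beta<1$, and $\rho_\beta\geq\pi$ otherwise.

\begin{thm}\label{main}
Let $2\leq k\leq n-2$ and $\beta>0$. Then
\[
\inj\bigl(V_k(\R^n),g_\beta\bigr)=\min\Bigl\{\pi\sqrt{2\beta},\ \sqrt2\,\rho_\beta,\ \pi,\ \pi\sqrt{2/\beta}\Bigr\}.
\]
For $2\leq k=n-1$ the same formula holds with the second term omitted.
\end{thm}

The excluded cases $k=1$ and $k=n$ are symmetric spaces. As $\beta$ grows, the four terms give the minimum in the order listed, with transitions at $\beta\approx0.347$, $\beta\approx0.628$ and $\beta=2$. The bound of Absil and Mataigne is the minimum of the first three terms. So their conjectured value is correct exactly when $\beta\leq2$.

For the canonical metric we also locate the nearest cut points. Write tangent vectors at $o=\binom{I_k}{0}$ as $\binom AX$, where $A$ is skew-symmetric of order $k$.

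\begin{thm}\label{cut}
Let $2\leq k\leq n-2$. The injectivity radius of the canonical metric on $V_k(\R^n)$ is $\sqrt2\,\rho_{1/2}=2.869\ldots$. The cut point of $o$ in the direction $\binom AX$ lies at this distance if and only if $A=0$ and $X$ has rank two with equal non-zero singular values.
\end{thm}

Gorodski, Kollross and Rodr\'iguez-V\'azquez~\cite{GKR} classified the totally geodesic submanifolds of $V_2(\R^n)$. Following Tojo~\cite{To}, they turn a condition along a geodesic into linear algebra for constant operators. They then decompose into eigenspaces, track how the connection couples the vertical direction to horizontal eigenvectors, and reduce the problem to the two kinds of singular vectors of the Grassmannian. The same vectors appear in our results. The two kinds of singular vectors are tangent to a round sphere and to a Hopf-Berger sphere, and they account for the terms $\pi$ and $\sqrt2\,\rho_\beta$ in Theorem~\ref{main}. In particular, the directions in Theorem~\ref{cut} are the horizontal directions of the spheres $S^3_{\C,1/2}(\sqrt2)\subset V_2(\R^4)\subset V_k(\R^n)$ of~\cite{GKR}. The main work is to show that no other geodesic does worse.

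Part of the argument applies to any normal homogeneous space $G/H$. Here $G$ is compact with a bi-invariant metric, and $\g m=\g h^\perp$. Let $\delta$ be the maximum of $\|\ad_X\|$, and $\lambda$ the maximum of $|[X,Z]|$, over unit vectors $X\in\g m$ and $Z\in\g h$. We put $\lambda=0$ if $\g h=0$.

\begin{thm}\label{normal}
Suppose $\delta>0$, and let $\rho\in[\pi/2,\pi]$ solve $\lambda^2\rho\cos\rho+(\delta^2-\lambda^2)\sin\rho=0$.
\begin{enumerate}
\item The conjugate radius of $G/H$ lies between $2\rho/\delta$ and $\min\{\pi/\lambda,\,2\pi/\delta\}$.
\item For $1\leq k\leq n-1$, the complex Stiefel manifold $\mathsf U(n)/\mathsf U(n-k)$ with the metric induced by $-\frac12\tr(YZ)$ has injectivity radius $\rho_{1/2}=2.028\ldots$.
\end{enumerate}
\end{thm}

We do not treat the quaternionic Stiefel manifolds, nor other metrics on the complex ones. For completeness we include short proofs of the known facts that we use, with credit given where they occur.

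\section{Preliminaries}

\subsection{Reductive decompositions}
Let $M=V_k(\R^n)$ with $2\leq k\leq n-1$, and put
\[
t=2\beta,\qquad \eps=\tfrac1t-1 .
\]
We equip $\g{so}_n$ with the inner product $-\frac12\tr(YZ)$ and its norm $|\cdot|$. Operator norms are written $\|\cdot\|$. The standard basis is $X_{ij}=E_{ij}-E_{ji}$. We have $\g{so}_n=\g v+\g p+\g h$, where $\g v=\g{so}_k$ and $\g h=\g{so}_{n-k}$ are the diagonal blocks. An element of $\g p$ is identified with its lower left block, whose Frobenius norm equals its norm $|\cdot|$. Thus $T_oM=\g v+\g p$, and $A+X$ has squared length $t|A|^2+|X|^2$.

\begin{lem}\label{brackets}
\begin{enumerate}
\item If $X,W\in\g p$ and $Z$ lies in $\g v$ or in $\g h$, then $|[X,Z]|\leq|X||Z|$. Both $|[X,W]_{\g v}|$ and $|[X,W]_{\g h}|$ are at most $|X||W|$.
\item If $\Xi\in\g{so}_n$, then $\|\ad_\Xi\|\leq\sqrt2\,|\Xi|$.
\item For $B\in\g v$ there are $\mu_1\geq\mu_2\geq0$ with $\mu_1^2+\mu_2^2\leq|B|^2$ such that $\ad_B$ has norm at most $\mu_1$ on $\g p$ and at most $\mu_1+\mu_2$ on $\g v$.
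\end{enumerate}
\end{lem}

\begin{proof}
If a skew-symmetric matrix $Z$ has non-zero eigenvalues $\pm i\mu_1,\pm i\mu_2,\dots$, then $|Z|^2=\sum\mu_j^2$. The non-zero eigenvalues of $\ad_Z$ are among $i(\pm\mu_j\pm\mu_l)$, $j\neq l$, and $\pm i\mu_j$. Moreover, $\g v$ and $\g h$ act on $\g p$ by matrix multiplication. This gives (2), (3) and the first claim in (1). The second claim follows by taking adjoints.
\end{proof}

\subsection{Geodesics}
By homogeneity we only consider geodesics $\gamma\colon[0,1]\to M$ starting at $o$. Let $A+X$ be the initial velocity. Throughout, we use the notation
\[
B=tA,\quad \Xi=B+X,\quad S=\ad_B,\quad h=|X|,\quad v=|B|.
\]
The length $L$ of $\gamma$ satisfies $L^2=h^2+v^2/t$. By~\cite{HMS},
\[
\gamma(s)=e^{s\Xi}\,o\,q(s),\qquad q(s)=e^{s\eps B}=e^{s(1-t)A}.
\]
Differentiating in $\R^{n\times k}$ gives
\begin{equation}\label{eq:der}
\gamma'=e^{s\Xi}\begin{pmatrix}A\\X\end{pmatrix}q,\qquad
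\gamma''=e^{s\Xi}\begin{pmatrix}A^2-X^\top X\\(2-t)XA\end{pmatrix}q .
\end{equation}

\subsection{The index form}
All integrals are over $[0,1]$. Let $W\colon[0,1]\to\g p$ and $a\colon[0,1]\to\g v$ vanish at both ends. Every field along $\gamma$ vanishing at the ends is the variation field of
\[
\gamma_r(s)=e^{s\Xi}e^{rW(s)}\,o\,e^{ra(s)}q(s)
\]
for a unique such pair. The index form $I(W,a)$ is the coefficient of $r^2$ in $\int g_\beta(\gamma_r',\gamma_r')$. Put
\[
w=[X,W]_{\g v},\qquad b=a'-\eps Sa .
\]

\begin{lem}\label{index}
$\displaystyle I(W,a)=\int\Bigl(|W'|^2+\ip{W'}{SW}-|[X,W]|^2+t|w+b|^2+\ip{Sa}{b}\Bigr)$.
\end{lem}

\begin{proof}
Let $f=e^{s\Xi}e^{rW}$ and $l=e^{ra}q$. The squared speed of $\gamma_r=f\,o\,l$ is
$|(f^{-1}f')_{\g p}|^2+t|(f^{-1}f')_{\g v}+l'l^{-1}|^2$. Up to terms of order $r^3$,
\[
f^{-1}f'=\Xi+rU+\tfrac{r^2}2[U,W],\qquad l'l^{-1}=\eps B+rb+\tfrac{r^2}2[a,b],
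\]
where $U=W'+[\Xi,W]$. The coefficient of $r^2$ in the first summand is $|W'+SW|^2-|[X,W]|^2$. Since $(1+\eps)B=A$, in the second it is $t|w+b|^2-\ip{SW}{W'+SW}+\ip{Sa}{b}$.
\end{proof}

Recall that $\gamma$ contains a point conjugate to $o$ if $I(W,a)\leq0$ for some $(W,a)\neq0$. On the other hand, the conjugate radius is at least $L_0$ if $I\geq0$ along all geodesics of length less than $L_0$.

We shall compare $I$ with the index forms of Lie groups. For a skew-symmetric operator $T$ put
\[
J_T(Y)=\int\bigl(|Y'|^2+\ip{Y'}{TY}\bigr).
\]

\begin{lem}\label{split}
Let $d(s)=-\int_0^s[X,W]_{\g h}$. If $t=1$, then $I(W,a)=J_{\ad_\Xi}(W+a+d)$. If $t\neq1$, let $c\colon[0,1]\to\g v$ be arbitrary and put $u=w+a'-c'+Sa$. Then
\begin{equation}\label{eq:vert}
\int\Bigl(t|w+b|^2+\ip{Sa}b\Bigr)=\int\Bigl(|w+a'-c'|^2+\ip{a'-2c'}{Sa}+\tfrac1\eps|c'|^2-\tfrac t\eps|c'-\eps u|^2\Bigr),
\end{equation}
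and
\begin{equation}\label{eq:split}
I(W,a)=J_{\ad_\Xi}(W+a-c+d)+\tfrac1\eps J_{-\eps S}(c)-\tfrac t\eps\int|c'-\eps u|^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $w+b=u+c'-\frac1tSa$ and $|u|^2+\frac1\eps|c'|^2-\frac t\eps|c'-\eps u|^2=t|u+c'|^2$. Hence both integrands in~\eqref{eq:vert} equal
\[
t|u+c'|^2-2\ip{u+c'}{Sa}+|Sa|^2+\ip{a'}{Sa}.
\]
Next, let $a_1\colon[0,1]\to\g v$ be arbitrary. Since $W$ vanishes at the ends, integration by parts gives
\[
J_{\ad_\Xi}(W+a_1+d)=\int\Bigl(|W'|^2+\ip{W'}{SW}-|[X,W]|^2+|w+a_1'|^2+\ip{a_1'}{Sa_1}\Bigr).
\]
Taking $a_1=a$ settles the case $t=1$. For $a_1=a-c$ we have $\int\ip{a_1'}{Sa_1}=\int\ip{a'-2c'}{Sa}+\int\ip{c'}{Sc}$, and~\eqref{eq:split} follows from~\eqref{eq:vert}.
\end{proof}

\subsection{Two integral inequalities}
For $0\leq\theta<2\pi$ let
\[
\psi(\theta)=\frac\theta2\cot\frac\theta2=1-\theta^2\omega(\theta),\qquad
\omega(\theta)=\sum_{j\geq1}\frac2{4\pi^2j^2-\theta^2}.
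\]
The function $\omega$ is strictly increasing, and $\psi$ is a concave function of $\theta^2$. If $T$ is skew-symmetric and $\|T\|<2\pi$, we write $\psi(T)$ for the operator that acts as $\psi(\theta)$ on the $\theta^2$-eigenspace of $-T^2$.

\begin{lem}\label{chord}
Let $\|T\|\leq\Theta<2\pi$, $Y(0)=0$ and $Y(1)=Z$. Then
\[
J_T(Y)\geq\ip{\psi(T)Z}{Z}\geq|Z|^2-\omega(\Theta)|TZ|^2 .
\]
Given $Z$, the first inequality is an equality for exactly one $Y$. The second is an equality only if $Z$ lies in the sum of the eigenspaces of $-T^2$ for $0$ and $\Theta^2$.
\end{lem}

\begin{proof}
With $U=e^{sT/2}Y$ we have $J_T(Y)=\int(|U'|^2-\frac14|TU|^2)$. On the $\theta^2$-eigenspace this form is positive definite on functions vanishing at both ends. So its unique minimizer is $U(s)=U(1)\sin(s\theta/2)/\sin(\theta/2)$, read as $sU(1)$ if $\theta=0$. The minimum is $\psi(\theta)|U(1)|^2$. The remaining claims follow from the monotonicity of $\omega$.
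\end{proof}

\begin{lem}\label{berger}
Let $t<2$ and $\rho=\rho_\beta$. On real functions $\phi$ vanishing at both ends, the form
\[
\int\phi'^2-2\rho^2\Bigl(2\int\phi^2-t\Bigl(\int\phi\Bigr)^2\Bigr)
\]
is non-negative. It vanishes at $\phi_0(s)=\cos(\rho(2s-1))-\cos\rho$.
\end{lem}

\begin{proof}
Equation~\eqref{eq:rho} says that $t\int\phi_0=-2\cos\rho$, which is not zero. Thus $\phi_0''+4\rho^2\phi_0=2t\rho^2\int\phi_0$, so $\phi_0$ lies in the kernel of the form. After subtracting a multiple of $\phi_0$ we may assume $\int\phi=0$. Then Wirtinger's inequality for periodic functions gives $\int\phi'^2\geq4\pi^2\int\phi^2$, and $\rho<\pi$.
\end{proof}

\section{The conjugate radius}

\subsection{Two families of conjugate points}
The first family below is the one found in~\cite{AM,SZ}.

\begin{lem}\label{upper}
\begin{enumerate}
\item Let $k\leq n-2$ and $t<2$. The geodesic with $A=0$ and $X=\rho_\beta(X_{1,k+1}+X_{2,k+2})$ has length $\sqrt2\,\rho_\beta$ and contains a point conjugate to $o$.
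\item The geodesic with $X=0$ and $B=2\pi X_{12}$ has length $\pi\sqrt{2/\beta}$ and contains a point conjugate to $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unit vector $W_0=(X_{2,k+1}-X_{1,k+2})/\sqrt2$ satisfies
\[
[X,W_0]=\sqrt2\,\rho_\beta(X_{k+1,k+2}-X_{12}).
\]
Take $W=\phi_0W_0$ and $a'=\int w-w$. Then $I(W,a)$ is the value at $\phi_0$ of the form in Lemma~\ref{berger}, which is zero.

(2) Take $a=0$ and $W=(e^{-sS}-1)X_{1,k+1}$. This field vanishes at both ends and $W'+SW$ is constant. Hence $I(W,0)=\int\ip{W'}{W'+SW}=0$.
\end{proof}

The rest of this section proves the following estimate.

\begin{prop}\label{conj}
Let $t\leq2$. The conjugate radius of $M$ is at least $\min\{\pi\sqrt t,\sqrt2\,\rho_\beta,\pi\}$. If $k=n-1$, the second term may be omitted.
\end{prop}

In each of the following cases we assume that $L$ is less than the stated bound, and we show that $I\geq0$.

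\subsection{The case $t\leq1$}\label{small}
Here $\|\ad_\Xi\|\leq\sqrt2L<\sqrt2\,\pi$. Put $\omega_1=\omega(\sqrt2L)$ and $\omega_2=\omega(\sqrt2\,\pi)$. Then
\[
\omega_1\leq\omega_2=\frac1{\pi^2}\sum_{j\geq1}\frac1{2j^2-1}<\frac{11}{8\pi^2}.
\]
By~\eqref{eq:rho} we have $\psi(2\rho_\beta)=-t/(2-t)$. Since $\omega_1L^2=\frac12(1-\psi(\sqrt2L))$, it follows that
\begin{equation}\label{eq:sharp}
(2-t)\,\omega_1L^2\leq1\quad\text{if }L\leq\sqrt2\,\rho_\beta,
\end{equation}
with equality at $L=\sqrt2\,\rho_\beta$.

Suppose first that $t=1$, and let $Z=d(1)\in\g h$. Then $[\Xi,Z]=[X,Z]$, and Lemmas~\ref{brackets}, \ref{split} and~\ref{chord} give
\begin{equation}\label{eq:canonical}
I(W,a)\geq\ip{\psi(\ad_\Xi)Z}{Z}\geq|Z|^2-\omega_1|[X,Z]|^2\geq(1-\omega_1h^2)|Z|^2 .
\end{equation}
This is non-negative by~\eqref{eq:sharp}, or because $Z=0$ if $k=n-1$.

Now let $t<1$, so that $\eps>0$. Define $c$ by $c(0)=0$ and $c'=(1-t)(w+a'+Sa)$. Then $c'=\eps u$, and the last term of~\eqref{eq:split} vanishes. Put $\xi=|c(1)|$, $\eta=|d(1)|$ and $Z=d(1)-c(1)$. The components of $[\Xi,Z]$ in $\g p$ and $\g v$ are $[X,Z]$ and $-Sc(1)$, so
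\[
|[\Xi,Z]|^2\leq h^2(\xi+\eta)^2+2v^2\xi^2 .
\]
Also $\|\eps S\|\leq\eps\sqrt{2t}\,L<\sqrt2\,\pi(1-t)$. Applying Lemma~\ref{chord} to both remaining terms of~\eqref{eq:split}, we obtain
\[
I(W,a)\geq N-\omega_1h^2(\xi+\eta)^2-2\omega_2\frac{v^2}t\xi^2,\qquad N=\frac{\xi^2}{1-t}+\eta^2 .
\]
We have $\xi^2\leq(1-t)N$ and, by the Cauchy--Schwarz inequality, $(\xi+\eta)^2\leq(2-t)N$. Therefore
\[
I(W,a)\geq N\Bigl(1-(2-t)\,\omega_1h^2-2(1-t)\,\omega_2\frac{v^2}t\Bigr).
\]
Since $L^2<\pi^2t$, we have $2(1-t)\omega_2L^2\leq\frac{11}4t(1-t)<1$. Together with~\eqref{eq:sharp} and $h^2+v^2/t=L^2$, this gives $I\geq0$. If $k=n-1$, then $\eta=0$. So the factor $(2-t)\omega_1$ can be replaced by $(1-t)\omega_2$, and~\eqref{eq:sharp} is not needed.

\subsection{The case $1<t<4/3$}
Now $\eps<0$, so the last terms of~\eqref{eq:vert} and~\eqref{eq:split} are non-negative. If $k=n-1$, we take $c=0$. Since $d=0$ and $\|\ad_\Xi\|\leq\sqrt{2t}\,L<2\pi$, Lemma~\ref{chord} gives $I\geq0$.

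For $k\leq n-2$ let $L_0=\min\{\pi,\sqrt2\,\rho_\beta\}$, so that $L<L_0$. We first prove an estimate which is sharp for horizontal geodesics. We then show that it leaves enough room to absorb all terms involving $S$. Write $w=hPW$, where $P\colon\g p\to\g v$ is linear and $\|P\|\leq1$ by Lemma~\ref{brackets}. Put
\[
F(W)=\int\bigl(|W'|^2-h^2|W|^2-|w|^2\bigr)+t\Bigl|\int w\Bigr|^2 .
\]

\begin{lem}\label{even}
If $W$ vanishes at both ends, then $F(W)\geq\frac{v^2}{t\pi^2}\int|W'|^2$.
\end{lem}

\begin{proof}
Let $W_1=PW$ and $W_2=(1-P^\top P)^{1/2}W$. Then $|W|^2=|W_1|^2+|W_2|^2$, and likewise for the derivatives. Hence
\[
\int|W'|^2-F(W)=h^2\Bigl(2\int|W_1|^2-t\Bigl|\int W_1\Bigr|^2+\int|W_2|^2\Bigr).
\]
By Lemma~\ref{berger} and Wirtinger's inequality, the right hand side is at most
\[
\frac{h^2}{2\rho_\beta^2}\int|W_1'|^2+\frac{h^2}{\pi^2}\int|W_2'|^2\leq\frac{h^2}{L_0^2}\int|W'|^2 .
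\]
Finally, $1-h^2/L_0^2\geq v^2/(tL_0^2)\geq v^2/(t\pi^2)$.
\end{proof}

Expand
\begin{align*}
W&=\int W+\sqrt2\sum_{j\geq1}(U_j\cos2\pi js+V_j\sin2\pi js),\\
a'&=\sqrt2\sum_{j\geq1}(p_j\cos2\pi js+q_j\sin2\pi js).
\end{align*}
Since $W(0)=0$, we have $\int W=-\sqrt2\sum U_j$. The function $W^+$ obtained from $W$ by deleting the sine terms also vanishes at both ends. Put $\tau=t-1$ and
\[
e_j=PU_j-2\tau\sum_{i\geq1}PU_i,\qquad z_j=j|U_j|,\qquad y_j=|e_j|/j .
\]
Let $z$ and $y$ be the $\ell^2$-norms of $(z_j)_{j\geq2}$ and $(y_j)_{j\geq2}$, and define
\[
\Sigma=2z_1^2+z_1y_1+\tfrac34y_1^2+\tfrac27z^2+\tfrac17zy+\tfrac{15}{28}y^2 .
\]

\begin{lem}\label{loss}
$I(W,a)\geq F(W^+)-v^2\Sigma$.
\end{lem}

\begin{proof}
Let $\mu_1,\mu_2$ be as in Lemma~\ref{brackets}(3), and put $m=\mu_1+\mu_2$ and $\kappa_j=m/(2\pi j)$. Then $\kappa_j^2\leq v^2/(t\pi^2)<1-h^2/\pi^2$, so
\begin{equation}\label{eq:kappa}
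\kappa_j<1,\qquad\frac{h^2}{1-\kappa_j^2}\leq\pi^2 .
\end{equation}
We use~\eqref{eq:vert} with $c(s)=-s\tau\int w$ and drop its last term. We have
\[
\int\ip{a'}{Sa}=\sum_j\frac{\ip{Sp_j}{q_j}}{\pi j},\qquad \int a=\sqrt2\sum_j\frac{q_j}{2\pi j},\qquad \frac1\eps=-\frac t\tau .
\]
So the left hand side of~\eqref{eq:vert} is at least
\[
t\Bigl|\int w\Bigr|^2+\sum_j\Bigl(|p_j+hPU_j|^2+|q_j+hPV_j|^2+\frac1{\pi j}\ip{S(p_j+hPU_j-he_j)}{q_j}\Bigr).
\]
Let $\xi$ and $\eta$ denote the two norms in the $j$th summand. This summand is at least
\[
\xi^2+\eta^2-2\kappa_j(\xi+h|e_j|)(\eta+h|V_j|)\geq-\frac{h^2}{1-\kappa_j^2}\bigl(\kappa_j^2|e_j|^2+\kappa_j^2|V_j|^2+2\kappa_j|e_j||V_j|\bigr),
\]
where we minimized over $\xi,\eta\in\R$. For the other terms of $I$ we use
\[
|[X,W]|^2\leq h^2|W|^2+|w|^2,\qquad\int\ip{W'}{SW}\geq-\sum_j4\pi j\mu_1|U_j||V_j| .
\]
The coefficient of $|V_j|^2$ in the total is then at least $4\pi^2j^2-h^2-h^2/(1-\kappa_j^2)$. By~\eqref{eq:kappa},
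\[
I(W,a)-F(W^+)\geq\sum_j\Bigl((4j^2-2)\pi^2|V_j|^2-2\pi|V_j|\bigl(2\mu_1z_j+\tfrac m2y_j\bigr)-\tfrac{m^2}4y_j^2\Bigr).
\]
Since $\mu_1^2+\mu_2^2\leq v^2$, we have $m^2\leq2v^2$ and
\[
\bigl(2\mu_1z_j+\tfrac m2y_j\bigr)^2\leq v^2\bigl((2z_j+\tfrac12y_j)^2+\tfrac14y_j^2\bigr).
\]
Minimizing over $|V_j|$ shows that the $j$th summand is at least
\[
-v^2\Bigl(\frac{4z_j^2+2z_jy_j+\frac12y_j^2}{4j^2-2}+\frac12y_j^2\Bigr).
\]
Now sum over $j$, using $4j^2-2\geq14$ for $j\geq2$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{sigma}
$\Sigma\leq\frac4t(z_1^2+z^2)$.
\end{lem}

\begin{proof}
Fix $P$ and the $U_j$, and regard $\tau$ as a variable in $[0,\frac13]$. Then $y_1$ and $y$ are non-negative convex functions of $\tau$, so $\Sigma$ is convex in $\tau$.

At $\tau=0$ we have $y_1\leq z_1$ and $y\leq z$. Hence $\Sigma\leq\frac{15}4(z_1^2+z^2)$.

At $\tau=\frac13$ we have $e_j=\frac13PU_j-\frac23\sum_{i\neq j}PU_i$. Let $\sigma^2=\sum_{j\geq2}j^{-2}$. Then $\sigma^2<\frac23$, $\sigma<\frac56$ and $\sum_{j\geq2}|U_j|\leq\sigma z$. Therefore
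\[
y_1\leq\tfrac13z_1+\tfrac59z,\qquad y\leq\tfrac23\sigma(z_1+\sigma z)\leq\tfrac59z_1+\tfrac49z .
\]
Substituting these bounds gives
\[
\Sigma\leq\tfrac{13}5z_1^2+\tfrac65z_1z+\tfrac7{10}z^2\leq3(z_1^2+z^2).
\]
By convexity, $\Sigma\leq(\frac{15}4-\frac94\tau)(z_1^2+z^2)$ on the whole interval. The claim follows because $(\frac{15}4-\frac94\tau)(1+\tau)=4-\frac94(\tau-\frac13)^2$.
\end{proof}

Since $\int|(W^+)'|^2=4\pi^2(z_1^2+z^2)$, Lemmas~\ref{even}, \ref{loss} and~\ref{sigma} give $I\geq0$.

\subsection{The case $4/3\leq t\leq2$}
We recover the bound $1$ for the sectional curvature, which is the route taken in~\cite{SMAZ}. Let $U=[X,a]$. Then $\ip wa=-\ip WU$ and $\int\ip w{a'}=\int\ip{W'}U$. Completing squares in Lemma~\ref{index} gives
\[
I(W,a)=\int\Bigl(\bigl|W'+\tfrac12(SW+tU)\bigr|^2+t\bigl|b+\tfrac12w+\tfrac1{2t}Sa\bigr|^2-K\Bigr),
\]
where
\[
K=\tfrac14|SW+tU|^2+|[X,W]_{\g h}|^2+(1-\tfrac{3t}4)|w|^2+\tfrac1{4t}|Sa|^2+(\tfrac32-t)\ip w{Sa}.
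\]
Inside the two squares, $(W',a')$ is modified by an operator which is skew-symmetric for the form $N=|W|^2+t|a|^2$. So their integral is at least $\pi^2\int N$. Since $L<\pi$, it suffices to prove $K\leq L^2N$. By Lemma~\ref{brackets},
\begin{align*}
L^2N-K\geq{}&(1-\tfrac t4)\bigl(\tfrac1tv^2|W|^2+th^2|a|^2\bigr)-\tfrac t2vh|W||a|\\
&+(1-\tfrac1{2t})v^2|a|^2+(\tfrac{3t}4-1)|w|^2-\sqrt2\,|\tfrac32-t|\,v|a||w| .
\end{align*}
The first line is at least $(2-t)vh|W||a|\geq(2-t)v|a||w|$. For $t\leq\frac32$ this absorbs the last term. For $t\geq\frac32$, both $1-\frac1{2t}$ and $\frac{3t}4-1$ are at least $t-\frac32$, so the second line is non-negative. This completes the proof of Proposition~\ref{conj}.

\section{The injectivity radius of the real Stiefel manifolds}

The next lemma is due to~\cite{SMAZ}; see also~\cite{ZS2}.

\begin{lem}\label{closed}
If $t\leq2$, every non-constant closed geodesic has length at least $2\pi\min\{1,\sqrt t\}$.
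\end{lem}

\begin{proof}
Let $\gamma$ have period $1$, and put $\alpha=|A|^2$. By~\eqref{eq:der}, $\|\gamma'\|_F^2=h^2+2\alpha$ and
\[
\|\gamma''\|_F^2=\|A^\top A+X^\top X\|_F^2+(2-t)^2\|XA\|_F^2\leq h^4+\bigl(2+(2-t)^2\bigr)\alpha h^2+2\alpha^2 .
\]
Recall that $L^2=h^2+t\alpha$. For $1\leq t\leq2$, comparing coefficients shows that the right hand side is at most $L^2\|\gamma'\|_F^2$. For $t\leq1$ it is at most $\frac1tL^2\|\gamma'\|_F^2$, because
\[
1+\tfrac2t-2-(2-t)^2=\tfrac1t(2-t)(1-t)^2\geq0 .
\]
On the other hand, $\int\|\gamma''\|_F^2\geq4\pi^2\int\|\gamma'\|_F^2$ by Wirtinger's inequality.
\end{proof}

For $t\geq2$ we can prove minimality directly.

\begin{lem}\label{large}
If $\beta\geq1$, every geodesic of length $L<\min\{\pi,\pi\sqrt{2/\beta}\}$ is minimizing.
\end{lem}

\begin{proof}
For a curve $Z$ in $\R^{n\times k}$ put $DZ=Z'+(\beta-1)ZA$. By~\eqref{eq:der},
\[
D^2\gamma=-\gamma\Lambda,\qquad\text{where }\Lambda=q^{-1}(X^\top X+\beta^2A^\top A)\,q .
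\]
The matrix $\Lambda(s)$ is symmetric, and
\[
\|\Lambda\|\leq h^2+\beta^2|A|^2\leq\max\{1,\beta/2\}L^2<\pi^2 .
\]
Since $A$ is skew-symmetric, Wirtinger's inequality shows that
\[
Q(Z)=\int\bigl(\|DZ\|_F^2-\tr(Z\Lambda Z^\top)\bigr)
\]
is non-negative when $Z$ vanishes at both ends. Let $\sigma$ be a curve in $M$ with the same end points as $\gamma$. As $D^2\gamma+\gamma\Lambda=0$, we get
\[
Q(\sigma)=Q(\gamma)+Q(\sigma-\gamma)\geq Q(\gamma).
\]
Expanding~\eqref{eq:metric} and using $\sigma^\top\sigma=I_k$ gives
\[
\int g_\beta(\sigma',\sigma')=Q(\sigma)+(\beta-1)\int\|\sigma^\top\sigma'-A\|_F^2+C,
\]
where $C$ does not depend on $\sigma$. Since $\gamma^\top\gamma'=A$ and $\beta\geq1$, the curve $\gamma$ minimizes energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The geodesics with initial velocities $2\pi X_{12}$ and $2\pi X_{1,k+1}$ are closed, of lengths $2\pi\sqrt{2\beta}$ and $2\pi$. Together with Lemma~\ref{upper}, this gives the upper bound; note that $\sqrt2\,\rho_\beta>\pi$ for $\beta\geq1$. For $\beta\leq1$ the lower bound follows from Proposition~\ref{conj}, Lemma~\ref{closed} and Klingenberg's lemma. For $\beta\geq1$ it is Lemma~\ref{large}.
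\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
Here $t=1$, and the injectivity radius is $L=\sqrt2\,\rho_{1/2}<\pi$ by Theorem~\ref{main}. The directions in the statement are equivalent, under the isometric action of $\mathsf O(k)\times\mathsf O(n-k)$ fixing $o$, to the direction in Lemma~\ref{upper}(1). So they have a cut point at distance $L$.

Conversely, let $\gamma$ have length $L$ and end at a cut point of $o$. By Lemma~\ref{closed} there is no closed geodesic of length $2L$. So Klingenberg's lemma implies that $\gamma(1)$ is conjugate to $o$, and $I(W,a)=0$ for some $(W,a)\neq0$. Since $\omega_1L^2=1$, all inequalities in~\eqref{eq:canonical} are equalities. We have $Z\neq0$, for otherwise $W+a+d=0$ by the uniqueness in Lemma~\ref{chord}. Hence $h=L$, that is, $A=0$.

Moreover, $[X,Z]\neq0$. So the equality case of Lemma~\ref{chord} forces $\|\ad_X\|=\sqrt2\,|X|$. The eigenvalues of $X\in\g{so}_n$ are given by the singular values of its block. By the proof of Lemma~\ref{brackets}(2), exactly two of these are non-zero, and they are equal.
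\end{proof}

\section{Normal homogeneous spaces and the complex Stiefel manifolds}

In this section $M=G/H$ is normal homogeneous and $\gamma(s)=e^{sX}H$, where $X\in\g m$. Let $Y\colon[0,1]\to\g g$ satisfy $Y(0)=0$ and $Y(1)\in\g h$. Then $e^{sX}e^{rY(s)}H$ is a variation of $\gamma$ with fixed end points and variation field $Y_{\g m}$. The expansion used in Lemma~\ref{index} gives
\begin{equation}\label{eq:normal}
I(Y_{\g m})=J_{\ad_X}(Y)-\int\bigl|(Y'+[X,Y])_{\g h}\bigr|^2 .
\end{equation}

\begin{lem}\label{criterion}
Suppose $\|\ad_X\|<2\pi$. The index form of $\gamma$ is positive definite if and only if $\ip{\psi(\ad_X)Z}Z>0$ for all non-zero $Z\in\g h$. If $\|\ad_X\|=2\pi$, it is not positive definite.
\end{lem}

\begin{proof}
Given $Y_{\g m}$, we can choose $Y_{\g h}$ so that the last term of~\eqref{eq:normal} vanishes. So the condition is sufficient, by Lemma~\ref{chord}.

Suppose that $J_{\ad_X}(Y)\leq0$ for some $Y\neq0$ as above. Then $Y_{\g m}\neq0$, since $J_{\ad_X}(Y)=\int|Y'|^2$ when $Y$ takes values in $\g h$. By~\eqref{eq:normal}, $I$ is not positive definite. If the condition fails for $Z$, the minimizer in Lemma~\ref{chord} is such a $Y$. If $\|\ad_X\|=2\pi$, take $Y=(e^{-s\ad_X}-1)Y_0$, where $Y_0\neq0$ and $\ad_X^2Y_0=-4\pi^2Y_0$.
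\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
(1) Let $0<|X|=L<2\rho/\delta$. Then $\|\ad_X\|\leq\delta L<2\pi$. For a unit vector $Z\in\g h$, Lemma~\ref{chord} gives
\[
\ip{\psi(\ad_X)Z}Z\geq1-\omega(\delta L)\lambda^2L^2=1-\frac{\lambda^2}{\delta^2}\bigl(1-\psi(\delta L)\bigr).
\]
This is positive by the definition of $\rho$, so the lower bound follows from Lemma~\ref{criterion}. The same lemma gives the upper bound $2\pi/\delta$.

If $\pi/\lambda<2\pi/\delta$, choose $X\in\g m$ of length $\pi/\lambda$ and a unit vector $Z\in\g h$ with $|[X,Z]|=\pi$. Since $\psi$ is concave in $\theta^2$, Jensen's inequality gives $\ip{\psi(\ad_X)Z}Z\leq\psi(\pi)=0$. Hence $\gamma$ contains a conjugate point.

(2) If $X\in\g u_n$ has eigenvalues $i\mu_j$, then $\sum\mu_j^2=2|X|^2$. As in Lemma~\ref{brackets}, it follows that $\delta\leq2$ and $\lambda\leq\sqrt2$. Both values are attained by multiples of
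\[
X=\rho_{1/2}X_{1,k+1},\qquad Z=iE_{k+1,k+1}.
\]
Thus $\rho=\rho_{1/2}$, and by (1) the conjugate radius is at least $\rho_{1/2}$. For this pair, $Z$ has components of equal length in the eigenspaces of $-\ad_X^2$ for $0$ and $4\rho_{1/2}^2$, and no others. Since $\psi(2\rho_{1/2})=-1$, we get $\ip{\psi(\ad_X)Z}Z=0$. So the conjugate radius equals $\rho_{1/2}$.

Finally, suppose that $X\in\g m$ is non-zero and $e^Xo=o$. The columns of $o$ lie in the sum of the eigenspaces of $X$ with eigenvalues in $2\pi i\mathbb Z$, and $Xo\neq0$. Hence $\|X\|\geq2\pi$, and so $|X|\geq\sqrt2\,\pi>2\rho_{1/2}$. The claim now follows from Klingenberg's lemma.
\end{proof}

\end{document}
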